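\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\epsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}

\begin{document}

\title{An Integral Equation for Local Asymptotic Mixed Normality and Its Application to Degenerate Diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\bf Abstract.}
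We give short proofs of the local asymptotic mixed normality theorems of Fukasawa and Ogihara [\textit{Bernoulli} \textbf{30} (2024) 983--1006]: their criterion for Wiener functionals with a Gaussian approximation, and their two theorems on degenerate diffusions under complete and partial high-frequency observations. The laws along a local alternative approximately solve a linear integral equation in total variation, and Gronwall's inequality then identifies the likelihood ratio. No transition density is used. For diffusions, the equation comes from a Gaussian integration by parts in finitely many directions, so the inverse of the Malliavin matrix is not needed either. The earlier conditions on zeros of densities, and the kernel and commutation conditions on the diffusion coefficient, turn out to be unnecessary.

\section{Introduction}

Lower bounds for the asymptotic risk of estimators rest on a quadratic expansion of the log-likelihood ratio. H\'ajek \cite{haj70,haj72} derived such bounds from {\it local asymptotic normality} (LAN). When the limiting information is random, as it is for a diffusion coefficient estimated on a fixed interval, the appropriate notion is {\it local asymptotic mixed normality} (LAMN); see Jeganathan \cite{jeg82}.

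Gobet \cite{gob01} proved the LAMN property for elliptic diffusions by combining a Malliavin representation of the score with Gaussian bounds on the transition density. Gloter and Gobet \cite{glo-gob08} treated one-dimensional integrated diffusions in the same way. Fukasawa and Ogihara \cite{fuk-ogi} dispensed with the Gaussian bounds. They obtained a general criterion (Theorem~2.3 there) and the LAMN property of degenerate diffusions under complete and partial observations (Theorems~2.4 and~2.5).

Their proof has several layers. Jeganathan's $L^2$ regularity theorem is extended to triangular arrays. Its hypothesis is checked through second derivatives of the transition density and a study of its square root near zeros. For diffusions, inverse moments of the hypoelliptic Malliavin matrix are estimated. Finally, the expansion is transferred from an augmented model to the partially observed one. Ogihara and Uehara \cite{ogi-ueh23} later weakened the $L^2$ regularity condition. Recent proofs of LAN without Malliavin calculus concern other models: Nguyen \cite{ngu26} uses density expansions and heat kernel bounds for elliptic ergodic diffusions, and Ning and Shimizu \cite{nin-shi26} use Girsanov's theorem for drift parameters.

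We start from a different observation. Let $P_t$ be the law of the data at the parameter $\theta_0+t\ep_nh$. If the likelihood ratio were exactly $\exp(tv-t^2\tau/2)$, we would have
\begin{equation}\label{ode}
\frac{d}{dt}P_t=(v-t\tau)P_t .
\end{equation}
This equation is linear, so an approximate solution is close to the exact one in total variation. Checking it requires only a first derivative in $t$, and the error is measured under $P_t$ itself.

This paper has three parts. First, we turn (\ref{ode}) into a sufficient condition for the LAMN property (Theorem~\ref{thm-ode}). Second, we deduce the general criterion of \cite{fuk-ogi} from it (Theorem~\ref{thm-mall}). Third, we check the condition directly for degenerate diffusions (Theorems~\ref{thm-complete} and~\ref{thm-partial}). Partial observations need no transfer argument, because (\ref{ode}) can simply be tested against functions of the observed data. Theorems~\ref{thm-mall}--\ref{thm-partial} contain Theorems~2.3--2.5 of \cite{fuk-ogi} and have weaker hypotheses. Theorems~2.1 and~2.2 of \cite{fuk-ogi}, on $L^2$ regularity, serve there as intermediate steps; we neither use nor reprove them.

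Several ingredients are borrowed. The integration by parts weight is due to Gobet \cite{gob01} and the augmented blocks to Gloter and Gobet \cite{glo-gob08}. The rescaling of a block and the comparison with a Gaussian weight follow \cite{fuk-ogi}. Integration by parts through shifts of the Wiener process goes back to Bismut \cite{bis81}, and localized versions are used for total variation estimates by Bally and Caramellino \cite{bal-car14}. Sub-probability approximations of transition kernels appear in \cite{ogi-ueh23}. The parity argument is familiar from small-time expansions (Watanabe \cite{wat87}). That an expansion survives a loss of data when its central sequence remains approximately observable is a principle of Le~Cam and Yang \cite{lec-yan88}. We are not aware of an earlier proof of these theorems through (\ref{ode}).

Section~\ref{sec-main} states the results, and Section~\ref{sec-proof} proves the two general criteria. Appendices~\ref{app-deg} and~\ref{app-partial} treat diffusions; from Section~\ref{sec-proof} they use only Theorem~\ref{thm-ode} and Proposition~\ref{prop-chain}.

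\section{Main results}\label{sec-main}

\subsection{The LAMN property via an integral equation}

Let $\Theta\subset\R^d$ be open, let $\theta_0\in\Theta$, and let $0<\ep_n\to0$. For each $n$, let $\{P_{\theta,n}\}_{\theta\in\Theta}$ be probability measures that depend measurably on $\theta$. We write $|\cdot|$ for the Euclidean or Frobenius norm, $\|\cdot\|_p$ for the $L^p$ norm, and $\|\nu\|=\sup_{|g|\le1}\int g\,d\nu$ for a signed measure $\nu$. The symbol $dP'/dP$ denotes the density of the absolutely continuous part.

\begin{description}
\item[Condition (L).] There are statistics $V_n$, with values in $\R^d$, and $T_n$, with values in the symmetric nonnegative definite matrices, such that
\begin{equation}\label{L1}
\log\frac{dP_{\theta_0+\ep_nh,n}}{dP_{\theta_0,n}}-h^\top V_n+\frac12h^\top T_nh\to0
\end{equation}
in $P_{\theta_0,n}$-probability for every $h\in\R^d$, and
\begin{equation}\label{L2}
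(V_n,T_n)\overset{d}\to(\Gamma^{1/2}\cN,\Gamma)\quad\text{under }P_{\theta_0,n}.
\end{equation}
Here $\Gamma$ is a random nonnegative definite matrix and $\cN$ is a standard normal vector independent of $\Gamma$.
\end{description}
The LAMN property is (L) with $\Gamma$ and $T_n$ almost surely positive definite. It suffices to require this of $\Gamma$. Indeed, $T_n$ is then singular with probability tending to zero, and on that event we replace it by the unit matrix.

Given $h$, put $\theta_t=\theta_0+t\ep_nh$ and $P_t=P_{\theta_t,n}$, with expectation $E_t$. For $M>0$, let $A_{n,M}=\{|V_n|+|T_n|\le M\}$ and
\begin{equation}\label{Delta}
\Delta_n(h,M)=\sup_{t,g}\bigg|E_t[g]-E_0[g]-\int_0^tE_u\big[(h^\top V_n-u\,h^\top T_nh)\,g\big]du\bigg|.
\end{equation}
The supremum is over $t\in[0,1]$ and statistics $g$ with $|g|\le1_{A_{n,M}}$. We set $\Delta_n(h,M)=1$ if the segment $(\theta_t)_{t\in[0,1]}$ leaves $\Theta$.

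\begin{theorem}\label{thm-ode}
Assume (\ref{L2}) and that $\Delta_n(h,M)\to0$ for all $h$ and $M$. Then (L) holds.
\end{theorem}

\subsection{The LAMN property via Malliavin calculus}

Let $P_{\theta,n}$ be the law of random vectors $X_1,\dots,X_{m_n}$ of dimension at most $k_n$, where $m_n\to\infty$. Suppose that the conditional law of $X_j$ given $(X_1,\dots,X_{j-1})=\bar x$ is the law of a functional $F_\theta=F_{n,\theta,j,\bar x}$ of an isonormal Gaussian process $W$ over a Hilbert space $H$. We assume that $F_\theta$ is Fr\'echet differentiable in $\theta$ in every $L^p$. The derivative $D$, the divergence $\delta$ and the Sobolev norms $\|\cdot\|_{k,p}$ are those of Nualart \cite{nua06}. The following bounds are required entry by entry, for all $p>1$, uniformly in $n,j,\bar x$ and $\theta$.

\begin{description}
\item[Assumption (B1).] $\|F_\theta\|_{2,p}+\|\partial_\theta F_\theta\|_{1,p}\le C_p$.
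\item[Assumption (B2).] The Malliavin matrix $K$ of $F_\theta$ is almost surely invertible and $\|K^{-1}\|_{1,8}\le\alpha_n$, where $\alpha_n\ge1$ and $\ep_n^2k_n^4\sqrt{m_n}\,\alpha_n^2\to0$.
\item[Assumption (B3).] There is a Gaussian vector $\tilde F_\theta=(W(e_l))_l$, differentiable in the same sense, with $\partial_{\theta_i}\tilde F_\theta=B_i\tilde F_\theta$. The nonrandom matrices $B_i$ are $C^1$ in $\theta$, and $B_i$ and $\partial_\theta B_i$ have bounded entries. Moreover,
\[
\|F_\theta-\tilde F_\theta\|_{2,p}+\|\partial_\theta(F_\theta-\tilde F_\theta)\|_{1,p}\le C_p\rho_n,
\]
where $\alpha_n\rho_nk_n^2\to0$ and $\ep_n^2m_n\alpha_n^3\rho_nk_n^6\to0$.
\end{description}
We show below that the covariance matrix $\tilde K$ of $\tilde F_\theta$ is invertible for large $n$. Let
\[
\cL_\theta(x)=\big(x^\top B_i^\top\tilde K^{-1}x-\tr B_i\big)_{i=1}^d,
\]
and let $\gamma_j=\gamma_j(\bar x)$ be the covariance matrix of the centered vector $\cL_{\theta_0}(\tilde F_{\theta_0})$.

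\begin{description}
\item[Assumption (B4).] For large $n$, some filtered probability space carries an adapted sequence $(X_j,G_j)$ with the following property. Given the $\sigma$-field at time $j-1$, the pair $(X_j,G_j)$ has the law of $(F_{\theta_0},\cL_{\theta_0}(\tilde F_{\theta_0}))$ at $\bar x=(X_1,\dots,X_{j-1})$. Furthermore,
\[
\Big(\ep_n\sum_jG_j,\ \ep_n^2\sum_j\gamma_j\Big)\overset{d}\to(\Gamma^{1/2}\cN,\Gamma).
\]
\end{description}

\begin{theorem}\label{thm-mall}
Assume (B1)--(B4). Then (L) holds with the matrix $\Gamma$ in (B4). If $\Gamma$ is almost surely positive definite, the LAMN property holds at $\theta_0$.
\end{theorem}

\begin{remark}
These assumptions follow from (B1)--(B4) of \cite{fuk-ogi}. Assumption (B5) there, which deals with zeros of the transition density, is not needed.
\end{remark}

\subsection{The LAMN property for degenerate diffusion models}

Let $W$ be an $r$-dimensional Wiener process. Let $Y^\theta=(\tilde Y^\theta,\check Y^\theta)$, with values in $\R^\kappa\times\R^{m-\kappa}$, start from a fixed point and solve
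\begin{equation}\label{sde}
d\tilde Y^\theta_t=\tilde b(Y^\theta_t,\theta)dt+\tilde a(Y^\theta_t,\theta)dW_t,\qquad d\check Y^\theta_t=\check b(Y^\theta_t)dt .
\end{equation}
For $z=(x,y)\in\R^\kappa\times\R^{m-\kappa}$, let $B(z)$ be the $(m-\kappa)\times\kappa$ Jacobian of $\check b$ in $x$. Put $\Sigma=\tilde a\tilde a^\top$ and $\Psi=B\Sigma B^\top$. From now on $\ep_n=n^{-1/2}$ and $Y=Y^{\theta_0}$.

\begin{description}
\item[Assumption (C1).] The coefficients have continuous derivatives $\partial_z^i\partial_\theta^j$ for all $i\ge0$ and $j\le2$. They grow at most linearly in $z$, locally uniformly in $\theta$. For every $z$, the matrix $\Sigma(z,\theta_0)$ is positive definite and $B(z)$ has rank $m-\kappa$.
\end{description}

\begin{theorem}\label{thm-complete}
Assume (C1). Then the laws of $(Y^\theta_{k/n})_{k=0}^n$ satisfy (L) with
\[
[\Gamma]_{ij}=\frac12\int_0^1\Big\{\tr(\Sigma^{-1}\partial_{\theta_i}\Sigma\,\Sigma^{-1}\partial_{\theta_j}\Sigma)+\tr(\Psi^{-1}\partial_{\theta_i}\Psi\,\Psi^{-1}\partial_{\theta_j}\Psi)\Big\}(Y_t,\theta_0)\,dt .
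\]
If $\Gamma$ is almost surely positive definite, the LAMN property holds at $\theta_0$.
\end{theorem}

\begin{remark}
In Theorem~2.4 of \cite{fuk-ogi}, the observed process is $U^\top Y^\theta$ for a fixed orthogonal matrix $U$. This rotation changes neither the experiment nor $\Gamma$, and (C1)--(C2) there imply our (C1). We do not need the two kernel inclusions in (C2) there, nor the requirement that $\check b$ be bounded or that $\tilde a$ and $\check b$ be independent of $y$. The elliptic case $\kappa=m$ is included by omitting $\Psi$.
\end{remark}

\subsection{The LAMN property for partial observations}

Suppose now that only $(Q\tilde Y^\theta_{k/n},\check Y^\theta_{k/n})_{k=0}^n$ is observed, where $Q$ is a $q\times\kappa$ matrix of rank $q\ge0$.

\begin{description}
\item[Assumption (C2).] $\check b(x,y)=Bx$ for a constant matrix $B$, and $\Ker Q\cap\Ker B=\{0\}$.
\end{description}
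For fixed $z$, consider the Gaussian vectors
\begin{equation}\label{zeta}
\zeta_k=\Big(Q\tilde a(z,\theta)(W_k-W_{k-1}),\ B\tilde a(z,\theta)\int_{k-1}^k(W_s-W_{s-1})ds\Big).
\end{equation}
Let $\cI_L(z)$ be the Fisher information of $(\zeta_2,\dots,\zeta_L)$ at $\theta_0$, with $\cI_1=0$.

\begin{theorem}\label{thm-partial}
Assume (C1) and (C2). Then $\cI_L(z)/L$ converges to a limit $\cI(z)$, locally uniformly in $z$, and the laws of the partial observations satisfy (L) with
\[
\Gamma'=\int_0^1\cI(Y_t)\,dt .
\]
If $\Gamma'$ is almost surely positive definite, the LAMN property holds at $\theta_0$.
\end{theorem}

\begin{remark}
In Theorem~2.5 of \cite{fuk-ogi}, one observes $\mathcal Q\tilde Y$ for a projection $\mathcal Q$ whose image contains $\Ker B$. Any $Q$ with $\Ker Q=\Ker\mathcal Q$ gives the same experiment and satisfies (C2). The matrix $\mathcal T_{1,1,L}$ of \cite{fuk-ogi} is twice the information of $(\zeta_1,\dots,\zeta_L)$, with the convention $W_s=0$ for $s<0$. By Lemma~\ref{lem-gauss}, it differs from $2\cI_L$ by a quantity bounded in $L$. Hence the limit $g$ postulated in (C5) there equals $2\cI$, and the two matrices $\Gamma'$ agree. We need neither (C5), nor the kernel conditions in (C2$'$), nor the commutation condition in (C4) of \cite{fuk-ogi}.
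\end{remark}

\begin{example}[Langevin dynamics]
Let $m=2\kappa$ and $\check b(x,y)=x$, so that $\tilde Y$ is a velocity and $\check Y$ a position. The coefficient $\tilde a$ may depend on both. Here $\Psi=\Sigma$, so the two terms of $\Gamma$ coincide. If only positions are observed, the covariance of $(\zeta_2,\dots,\zeta_L)$ is the Kronecker product of a fixed matrix with $\Sigma$. Therefore $\Gamma'=\Gamma/2$.
\end{example}

\section{The integral equation and Malliavin calculus}\label{sec-proof}

\noindent{\bf Proof of Theorem~\ref{thm-ode}.}
Fix $h$ and $M$. Put $v=h^\top V_n$, $\tau=h^\top T_nh$, $A=A_{n,M}$ and $c=M(|h|+|h|^2)$. The measures $\nu_t=1_Ae^{tv-t^2\tau/2}P_0$ satisfy
\[
\nu_t=1_AP_0+\int_0^t(v-u\tau)\nu_u\,du .
\]
Since $|v-u\tau|\le c$ on $A$, the bounded function $f(t)=\sup_{u\le t}\|1_AP_u-\nu_u\|$ obeys $f(t)\le\Delta_n(h,M)+c\int_0^tf(u)du$. By Gronwall's inequality,
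\[
E_0\bigg[1_A\bigg|\frac{dP_1}{dP_0}-e^{v-\tau/2}\bigg|\bigg]\le f(1)\le e^c\Delta_n(h,M)\to0 .
\]
On $A$ we have $e^{v-\tau/2}\ge e^{-c}$, and (\ref{L2}) gives $\limsup_nP_0(A^c)\to0$ as $M\to\infty$. This proves (\ref{L1}).
\qed

\medskip
The next proposition reduces (\ref{Delta}) to the mean and variance of a single step. All kernels are understood to be jointly measurable in $t$ and the past.

\begin{proposition}\label{prop-chain}
Let $P_t$, $t\in[0,1]$, be laws of a sequence of random vectors $X_1,\dots,X_{m_n}$, and let $v_j,\tau_j$ be real Borel functions of $(x_1,\dots,x_j)$. Suppose that for each $j$ and each past $\bar x$ there are random variables $F_t$, $S_t$ and $\chi_t\in[0,1]$ such that $F_t$ has the $P_t$-conditional law of $X_j$ and
\begin{equation}\label{weight}
E[\chi_tg(F_t)]-E[\chi_0g(F_0)]=\int_0^tE[S_ug(F_u)]du\qquad(g\in C_b^1).
\end{equation}
Put $\cR_t=S_t-v_j(\bar x,F_t)+t\tau_j(\bar x,F_t)$ and $\mu_{j,t}(\bar x)=E[\cR_t]$. Assume that $E[1-\chi_t]\le\eta$, $E|S_t|\le c$ and ${\rm Var}(\cR_t)\le\sigma_j^2$ for all $t,j,\bar x$. Then, for $|g|\le1$,
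\begin{multline*}
\bigg|E_t[g]-E_0[g]-\int_0^tE_u\Big[g\sum_j(v_j-u\tau_j)\Big]du\bigg|\\
\le\sup_uE_u\Big[|g|\sum_j|\mu_{j,u}|\Big]+\Big(\sum_j\sigma_j^2\Big)^{1/2}+(2m_n+cm_n^2)\eta .
\end{multline*}
\end{proposition}

\begin{proof}
Let $p_{j,t}$ be the law of $F_t$, let $\hat p_{j,t}=E[\chi_t;F_t\in\cdot\,]$, and let $s_{j,t}$ be a jointly measurable version of $E[S_t\mid F_t=\cdot\,]$. Then (\ref{weight}) says that $\hat p_{j,t}-\hat p_{j,0}=\int_0^ts_{j,u}p_{j,u}du$. Fubini's theorem gives the product rule for $\hat P_t=\hat p_{1,t}\otimes\dots\otimes\hat p_{m_n,t}$:
\[
\hat P_t-\hat P_0=\int_0^t\sum_j\hat p_{1,u}\otimes\dots\otimes(s_{j,u}p_{j,u})\otimes\dots\otimes\hat p_{m_n,u}\,du .
\]
Replace the factors $\hat p$ by $p$ one at a time. Since $\|p-\hat p\|\le\eta$, we obtain
\[
\Big\|P_t-P_0-\int_0^t\sum_js_{j,u}P_u\,du\Big\|\le(2m_n+cm_n^2)\eta .
\]
Under $P_u$, the variables $s_{j,u}-v_j+u\tau_j-\mu_{j,u}$ are martingale differences. By Jensen's inequality their variances are at most $\sigma_j^2$, so their sum has $L^1$ norm at most $(\sum_j\sigma_j^2)^{1/2}$.
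\end{proof}

\noindent{\bf Proof of Theorem~\ref{thm-mall}.}
We drop the index $n$ from $\ep_n,k_n,\alpha_n,\rho_n$ and fix $h$. A dot denotes $h\cdot\partial_\theta$, and a subscript $t$ denotes evaluation at $\theta_t$. We use three facts from Sections~1.3 and~1.5 of \cite{nua06}: the operator $\delta$ is the adjoint of $D$; $\|\delta(w)\|_2\le\|w\|_{1,2}$; and $\delta(Ue)=UW(e)-\langle DU,e\rangle$ for $e\in H$ and $U\in\mathbb D^{1,2}$.

{\it Step 1: the weight.} The entries of $K-\tilde K$ are $O(\rho)$ in $\|\cdot\|_{1,p}$. For a unit vector $x$, take expectations in $1\le|K^{-1}|(|\tilde Kx|+|K-\tilde K|)$. This gives $1\le\alpha k(|\tilde Kx|+C\rho k)$, so $\|\tilde K^{-1}\|_\op\le2\alpha k$ for large $n$. Put
\[
w=\dot F^\top K^{-1}DF,\qquad\tilde w=\dot{\tilde F}^\top\tilde K^{-1}D\tilde F,\qquad S=\delta(w).
\]
Then $\langle DF,w\rangle=\dot F$, and duality gives
\begin{equation}\label{ibp}
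\frac d{dt}E[g(F_t)]=\ep E[\nabla g(F_t)\cdot\dot F_t]=\ep E[S_tg(F_t)]
\end{equation}
for $g\in C_b^1$ and for polynomials $g$. Also $E[S_t]=0$ and $\delta(\tilde w)=h\cdot\cL_\theta(\tilde F)$. We have
\[
w-\tilde w=(\dot F-\dot{\tilde F})^\top K^{-1}DF+\dot{\tilde F}^\top\tilde K^{-1}(\tilde K-K)K^{-1}DF+\dot{\tilde F}^\top\tilde K^{-1}D(F-\tilde F).
\]
By H\"older's inequality, the outer terms are $O(\alpha\rho k^2)$ in $\|\cdot\|_{1,2}$. The middle term is $O(\sqrt k\cdot\alpha k\cdot\rho k\cdot\alpha k\cdot\sqrt k)$. Thus $\|S-h\cdot\cL_\theta(\tilde F)\|_2\le C\alpha^2\rho k^4$.

{\it Step 2: freezing the parameter.} Let $\varphi=h\cdot\cL_{\theta_0}$ and $G=\varphi(\tilde F_0)$. From $\tilde K=E[\tilde F\tilde F^\top]$ we get $\partial_{\theta_l}\tilde K^{-1}=-\tilde K^{-1}B_l-B_l^\top\tilde K^{-1}$. Hence $B_i^\top\tilde K^{-1}$ has operator norm $O(\alpha k^2)$, and its $\theta$-derivative has operator norm $O(\alpha k^3)$. The entries of $\tilde F_t-\tilde F_0$ and $F_t-\tilde F_t$ are $O(\ep)$ and $O(\rho)$ in $L^p$. Together with Step~1, this yields
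\begin{equation}\label{beta}
\|S_t-G\|_2+\|\varphi(F_t)-G\|_2\le\beta:=C(\alpha^2\rho k^4+\ep\alpha k^4).
\end{equation}
The rate conditions in (B2) and (B3) imply $\omega_n:=\ep^2m_n\beta^2\to0$.

{\it Step 3: the integral equation.} Let
\[
V_n=\ep\sum_j\big(\cL_{\theta_0}(X_j)-E_0[\cL_{\theta_0}(X_j)\mid X_1,\dots,X_{j-1}]\big),\qquad T_n=\ep^2\sum_j\gamma_j .
\]
By (\ref{beta}), $h^\top(V_n-\ep\sum_jG_j)$ is a sum of martingale differences with total variance at most $\omega_n$. So (B4) gives (\ref{L2}).

Apply Proposition~\ref{prop-chain} with $\chi_t=1$, weight $\ep S_t$, $v_j=\ep(\varphi-E[\varphi(F_0)])$ and $\tau_j=\ep^2E[G^2]=\ep^2h^\top\gamma_jh$. By (\ref{beta}) we may take $\sigma_j=\ep\beta$. By (\ref{ibp}) with $g=\varphi$, and (\ref{beta}) again,
\[
|\mu_{j,t}|=\ep^2\bigg|\int_0^t\big(E[S_u\varphi(F_u)]-E[G^2]\big)du\bigg|\le\ep\beta\sqrt{\tau_j}+\ep^2\beta^2 .
\]
On $A_{n,M}$ we have $\sum_j\tau_j\le M|h|^2$. The Cauchy--Schwarz inequality therefore gives
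\[
\Delta_n(h,M)\le|h|\sqrt{M\omega_n}+\omega_n+\sqrt{\omega_n}\to0,
\]
and Theorem~\ref{thm-ode} applies.
\qed

\begin{remark}
By (\ref{beta}), the exact one-step score $E[S_0\mid F_0]$ is within $2\beta$ of $G$ in $L^2$. So $V_n$ and $T_n$ may be replaced by the normalized exact score and its predictable covariance.
\end{remark}

\appendix

\section{Degenerate diffusion models}\label{app-deg}

We treat the two observation schemes together. For complete observations, put $L=1$ and $Q=I_\kappa$. For partial observations, fix an integer $L\ge2$. A dot again denotes $h\cdot\partial_\theta$. Recall that a centered Gaussian family with covariance $K(\theta)$ has score $\ell$ and information $\cJ$ given by
\begin{equation}\label{score}
h\cdot\ell(x)=\tfrac12x^\top K^{-1}\dot KK^{-1}x-\tfrac12\tr(K^{-1}\dot K),\qquad h^\top\cJ h=\tfrac12\tr\big((K^{-1}\dot K)^2\big).
\end{equation}

\subsection{Rescaled blocks}

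Let $n\ge L$, $t_j=jL/n$ and $m_n=\lceil n/L\rceil$. For $j\le m_n$, let $X_j$ consist of $(Q\tilde Y^\theta,\check Y^\theta)$ at the times $t_{j-1}+k/n$, $1\le k<L$, together with the whole state $Y^\theta_{t_j}$. Then $(X_j)$ is a Markov chain, and the data are a function of it. The last block may end after time $1$, but not after time $2$.

Fix $R>1$. Multiply the coefficients of (\ref{sde}) by a smooth compactly supported function of $z$ that equals one near the ball $\{|z|\le R\}$. Call the resulting drift $b_R=(\tilde b_R,\check b_R)$ and the resulting $m\times r$ diffusion coefficient $a_R$. For $z=(x,y)$ in the ball and $|\ep|\le1$, let $Z=(\tilde Z,\check Z)$ solve
\begin{equation}\label{Z}
dZ_s=\ep^2b_R(Z_s,\theta)ds+\ep a_R(Z_s,\theta)dW_s,\qquad Z_0=z,\quad0\le s\le L .
\end{equation}
Define
\[
\cX_s=\frac{\tilde Z_s-x}{\ep},\qquad\cY_s=\frac{\check Z_s-y-\ep^2s\check b(z)}{\ep^3}=\int_0^s\frac{\check b_R(Z_u)-\check b_R(z)}{\ep}\,du,
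\]
and $F=((Q\cX_k,\cY_k)_{1\le k<L},\cX_L,\cY_L)$. For $\ep=n^{-1/2}$, the vector $F$ represents one block of the cut-off model started at $z$, up to an affine bijection that does not involve $\theta$.

Let $e_1,\dots,e_{2rL}$ be an $L^2$-orthonormal basis of the functions $[0,L]\to\R^r$ that are affine on each interval $(k-1,k)$. Then $\xi=(\int e_i\cdot dW)_i$ is standard normal. Replacing $W$ by $W+\sum_i\lambda_i\int_0^\cdot e_i\,ds$ turns $\xi$ into $\xi+\lambda$ and adds the drift $\ep a_R\sum_i\lambda_ie_i$ to (\ref{Z}). Write $\partial_i$ for the derivative in $\lambda_i$ at $\lambda=0$. Differentiating the Cameron--Martin formula gives
\begin{equation}\label{CM}
E[\partial_iU]=E[\xi_iU]
\end{equation}
for every functional $U$ that is differentiable in $\lambda$ in $L^2$.

We use the standard theorem on dependence on parameters \cite[Section~2.8]{kry80}. If the coefficients of a stochastic differential equation have bounded continuous derivatives in the state and the parameters, then the solution has the corresponding derivatives in every $L^p$. These solve the formally differentiated equations and have bounded moments. Thus $Z$ and $\partial_\theta Z$ are smooth in $(\ep,\lambda)$ in every $L^p$. The bounds are uniform for $|z|\le R$ and $\theta$ near $\theta_0$, as are all the bounds below.

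Since $Z\equiv z$ at $\ep=0$, we have
\[
\ep^{-1}\big(f(Z_s)-f(z)\big)=\int_0^1\big(\partial_\ep f(Z_s)\big)\big|_{u\ep}\,du
\]
for smooth $f$. Hence $F$ and $\partial_\theta F$ are also smooth in $(\ep,\lambda)$, including at $\ep=0$. There,
\[
\cX_s=\tilde a(z,\theta)W_s,\qquad\cY_s=B(z)\tilde a(z,\theta)\int_0^sW_u\,du .
\]
So the value of $F$ at $\ep=0$ is $F^0=\Lambda\xi$ for a matrix $\Lambda=\Lambda(z,\theta)$. Moreover, at $\ep=0$,
\begin{equation}\label{indep}
\cX_1\text{ and }\cY_1-\tfrac12B(z)\cX_1\text{ are independent, with covariances }\Sigma\text{ and }\Psi/12 .
\end{equation}
Each $(\cX_k,\cY_k)$ is therefore nondegenerate given the preceding ones. Thus $K=\Lambda\Lambda^\top$ is invertible. Let $\ell_\theta(z;\cdot)$ be the score (\ref{score}) of $F^0$.

\subsection{Integration by parts}

\begin{lemma}\label{lem-ibp}
There are random variables $\chi\in[0,1]$ and $S$, depending on $(z,\theta,\ep,h)$, such that
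\[
h\cdot\partial_\theta E[\chi g(F)]=E[Sg(F)]\qquad(g\in C_b^1).
\]
For bounded $h$ and every $p\ge1$, they satisfy
\[
E[1-\chi]+|E[S]|=O(|\ep|^p),\qquad\|S-h\cdot\ell_\theta(z;F^0)\|_2=O(|\ep|).
\]
\end{lemma}

\begin{proof}
We first find the weight at $\ep=0$. Put $\Lambda^+=\Lambda^\top K^{-1}$, $\Pi=\Lambda^+\Lambda$, $A_0=\Lambda^+\dot\Lambda$ and
\[
A=A_0-(I-\Pi)A_0^\top .
\]
Since $\Lambda(I-\Pi)=0$, we have $\Lambda A=\dot\Lambda$. Since $\Pi$ is symmetric, $A$ and $A_0\Pi=\Lambda^\top K^{-1}\dot\Lambda\Lambda^\top K^{-1}\Lambda$ have the same symmetric part. Using $\dot K=\dot\Lambda\Lambda^\top+\Lambda\dot\Lambda^\top$, we find
\begin{equation}\label{A}
\xi^\top A\xi-\tr A=h\cdot\ell_\theta(z;F^0).
\end{equation}

Now let $J=(\partial_iF)_i$ be the Jacobian and $\Phi=J\Lambda^+$. At $\ep=0$ we have $J=\Lambda$ and $\Phi=I$. Choose a smooth $[0,1]$-valued function $\psi$, with compact support in the invertible matrices, that equals one near $I$. Put
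\begin{gather*}
\chi=\psi(\Phi),\qquad w=\chi\big\{A\xi+\Lambda^+\Phi^{-1}(\dot F-JA\xi)\big\},\\
S=\dot\chi+\xi\cdot w-\sum_i\partial_iw_i .
\end{gather*}
Then $Jw=\chi\dot F$. By (\ref{CM}) with $U=w_ig(F)$,
\[
h\cdot\partial_\theta E[\chi g(F)]=E[\dot\chi g(F)]+\sum_iE[w_i\,\partial_i(g(F))]=E[Sg(F)].
\]

The variable $S$ is a polynomial in $\xi,J,\dot F,\dot J,\partial_iJ,\partial_i\dot F$, whose coefficients are bounded Lipschitz functions of $\Phi$. Each argument differs from its value at $\ep=0$ by $O(|\ep|)$ in every $L^p$, so the same holds for $S$. At $\ep=0$ we have $\chi=1$ and $w=A\xi$, so that $S$ is given by (\ref{A}).

Finally, $1-\chi$ and $\dot\chi$ vanish unless $|\Phi-I|$ exceeds a fixed positive constant. By Markov's inequality, this event has probability $O(|\ep|^p)$ for all $p$. Taking $g=1$ gives $E[S]=E[\dot\chi]$, and the Cauchy--Schwarz inequality completes the proof.
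\end{proof}

\subsection{The quasi-score}

We now define an observable part $F'$ of $F$ and an estimate $\hat z$ of the initial state of the block. For complete observations, put $F'=F$ and $\hat z=z$. For partial observations, (C2) provides matrices with $N_1Q+N_2B=I_\kappa$, and we put
\begin{align*}
F'&=\big(Q(\cX_k-\cX_{k-1}),\ \cY_k-2\cY_{k-1}+\cY_{k-2}\big)_{k=2}^L,\\
\hat z&=\big(N_1Q\tilde Z_1+N_2\ep^{-2}(\check Z_1-y),\ y\big).
\end{align*}
Since $\ep^{-2}(\check Z_1-y)=\int_0^1\check b_R(Z_s)ds$, the variable $\hat z$ is bounded, is smooth in $\ep$, and equals $z$ at $\ep=0$. The map $F\mapsto F'$ is linear and onto, so the value $F'^0$ at $\ep=0$ is a nondegenerate Gaussian vector. For every $z\in\R^m$, let $\ell'(z;\cdot)$ and $\cJ'(z)$ be the score and the information of this Gaussian family at $\theta_0$. Both are smooth in $z$.

For $\ep=n^{-1/2}$, the formulas for $F'$ and $\hat z$ involve only observed quantities, and they involve neither $\theta$ nor $R$. Let $F'_j$ and $\hat z_j$ be their values on the $j$th block of the data, and put
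\begin{equation}\label{VT}
V_n=\frac1{\sqrt n}\sum_{j\le n/L}\ell'(\hat z_j;F'_j),\qquad T_n=\frac1n\sum_{j\le n/L}\cJ'(\hat z_j).
\end{equation}
Let $\eta_R$ be the supremum of $P(\sup_{t\le2}|Y^\theta_t|>R)$ over a fixed compact neighborhood of $\theta_0$. By linear growth, $\eta_R\to0$ as $R\to\infty$. Finally, let
\[
\mathfrak d_L(R)=\sup_{|z|\le R}E\big|\ell_{\theta_0}(z;F^0)-\ell'(z;F'^0)\big|^2,\qquad\text{with }\theta=\theta_0 .
\]

\begin{proposition}\label{prop-block}
The statistics (\ref{VT}) satisfy (\ref{L2}) with limit $\Gamma_L=L^{-1}\int_0^1\cJ'(Y_t)dt$. Moreover,
\[
\limsup_{n\to\infty}\sup_{|h|\le M}\Delta_n(h,M)\le C_M\eta_R+M\sqrt{\mathfrak d_L(R)/L},
\]
where $C_M$ depends only on $M$.
\end{proposition}

\begin{proof}
{\it Step 1: one block.} Let $\varphi=\ell'(\hat z;F')$. The substitution $(\ep,W)\mapsto(-\ep,-W)$ leaves $Z$ and $\hat z$ unchanged and reverses the sign of $F'$. Because $\ell'$ is even in $F'$, the smooth function $\ep\mapsto E[\varphi]$ is even. It therefore differs from its value at $0$ by $O(\ep^2)$. By (\ref{score}), that value is $\cJ'(z)(\theta-\theta_0)+O(|\theta-\theta_0|^2)$.

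Now take $\ep=n^{-1/2}$ and $\theta=\theta_t$ with $|h|\le M$, and let $F^0$ and $F'^0$ be evaluated at $\theta_0$. We obtain
\begin{gather}
E[\varphi]=t\ep\cJ'(z)h+O(\ep^2),\label{mean}\\
\|\varphi-\ell'(z;F'^0)\|_4+\|\cJ'(\hat z)-\cJ'(z)\|_2+\|S-h\cdot\ell_{\theta_0}(z;F^0)\|_2=O(\ep).\label{close}
\end{gather}
The second line uses smoothness in $\ep$, Lemma~\ref{lem-ibp}, and $|\theta_t-\theta_0|=O(\ep)$. The implied constants may depend on $L,R,M$.

{\it Step 2: the integral equation.} Consider an auxiliary chain of blocks. It follows the cut-off equation during a block that starts in $\{|z|\le R\}$, and it stays constant during any other block. Apply Proposition~\ref{prop-chain} to this chain. For a block that starts in the ball, use $\chi$ and the weight $\ep S$ from Lemma~\ref{lem-ibp}, with
\[
v_j=\ep\,h\cdot\varphi,\qquad\tau_j=\ep^2h^\top\cJ'(\hat z)h .
\]
For the other blocks, take $\chi=1$ and let the weight, $v_j$ and $\tau_j$ vanish. If there is a last block with $j>n/L$, put $v_j=\tau_j=0$ there too; that block contributes $O(\ep)$ to the bound.

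For $j\le n/L$, Lemma~\ref{lem-ibp}, (\ref{mean}) and (\ref{close}) give
\[
\mu_{j,t}=O(\ep^3),\qquad\sigma_j^2=\ep^2M^2\mathfrak d_L(R)+O(\ep^3),\qquad\eta=O(\ep^6),\qquad c=O(\ep).
\]
The bound in Proposition~\ref{prop-chain} is thus at most $M\sqrt{\mathfrak d_L(R)/L}+o(1)$.

Let $g$ be a function of the data with $|g|\le1_{A_{n,M}}$. Let $\mathcal A$ be the event that every block starts in the ball. On $\mathcal A$ we have $\sum_jv_j=h^\top V_n$ and $\sum_j\tau_j=h^\top T_nh$. Drive the true and the auxiliary chains by the same Wiener process. Outside an event of probability at most $\eta_R$, they coincide and $\mathcal A$ occurs. So passing from $g1_{\mathcal A}$ under the auxiliary law to $g$ under the true law changes the expression in (\ref{Delta}) by at most $C_M\eta_R$. This proves the inequality.

{\it Step 3: the limit law.} By path continuity, $\max_j|\hat z_j-Y_{t_{j-1}}|\to0$, and so $T_n\to\Gamma_L$ almost surely.

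For $V_n$ we use Theorem~3.2 of Jacod \cite{jac97}, in the filtration of $W$. Let $U_j$ be measurable at time $t_j$, and let $E_{(j)}$ denote conditional expectation at time $t_{j-1}$. Suppose that, in probability,
\[
\sum_j\Big(|E_{(j)}[U_j]|+|E_{(j)}[U_j(W_{t_j}-W_{t_{j-1}})^\top]|+E_{(j)}[|U_j|^4]\Big)\to0,
\]
and that $\sum_{t_j\le t}E_{(j)}[U_jU_j^\top]\to C_t$ for each $t$, with $C$ continuous. Then $\sum_jU_j$ converges stably to $C_1^{1/2}\cN$. The condition in \cite{jac97} on martingales orthogonal to $W$ is void in this filtration.

Let $Y^R$ be the cut-off diffusion at $\theta_0$, and let $\varphi_j$ be the value of $\varphi$ on its $j$th block. Choose a continuous $\omega$ with $1_{\{|z|\le R-1\}}\le\omega\le1_{\{|z|\le R\}}$, and put $U_j=\ep\,\omega(Y^R_{t_{j-1}})\varphi_j$ for $j\le n/L$. Use (\ref{mean}) and (\ref{close}) with $t=0$. Since $\ell'(z;F'^0)$ is even in $W$, it is uncorrelated with $W_L$. Hence each summand in the last display is $O(\ep^3)$, and
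\[
E_{(j)}[U_jU_j^\top]=\ep^2(\omega^2\cJ')(Y^R_{t_{j-1}})+O(\ep^3).
\]
Jacod's theorem therefore applies with $C_t=L^{-1}\int_0^t(\omega^2\cJ')(Y^R_s)ds$. Outside an event of probability at most $\eta_{R-1}$, we have $\sum_jU_j=V_n$ and $C_1=\Gamma_L$. Letting $R\to\infty$, we see that $V_n$ converges stably to $\Gamma_L^{1/2}\cN$. This gives (\ref{L2}).
\end{proof}

\noindent{\bf Proof of Theorem~\ref{thm-complete}.}
Here $L=1$ and $F'=F$, so $\mathfrak d_1(R)=0$. Letting $R\to\infty$ in Proposition~\ref{prop-block} gives $\Delta_n(h,M)\to0$, and Theorem~\ref{thm-ode} yields (L). The linear change of variables in (\ref{indep}) does not depend on $\theta$. Hence $\cJ'$ is the sum of the informations of $N(0,\Sigma)$ and $N(0,\Psi/12)$, and $\Gamma_1=\Gamma$ by (\ref{score}).
\qed

\section{Partial observation models}\label{app-partial}

It remains to show that discarding a bounded number of coordinates loses a bounded amount of information, however long the block is.

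\begin{lemma}\label{lem-gauss}
Let $G$ be a nondegenerate Gaussian vector that is a $\theta$-independent linear function of the path $\tilde a(z,\theta)W$. Let $G'=NG$, where $N$ is a fixed surjective matrix with a kernel of dimension $l$. Denote the scores of $G,G'$ at $\theta_0$ by $\ell,\ell'$ and their informations by $\cJ,\cJ'$. Then
\[
E\big[(h\cdot\ell(G)-h\cdot\ell'(G'))^2\big]=h^\top(\cJ-\cJ')h\le lc^2,
\]
where $c=\|\Sigma^{-1/2}\dot\Sigma\Sigma^{-1/2}\|_\op$ is evaluated at $(z,\theta_0)$.
\end{lemma}

\begin{proof}
The covariance $K$ of $G$ is a linear, order-preserving function of $\Sigma$. So $-c\Sigma\le\dot\Sigma\le c\Sigma$ implies that $\Xi=K^{-1/2}\dot KK^{-1/2}$ has operator norm at most $c$. Let $\Pi$ be the orthogonal projection onto the range of $K^{1/2}N^\top$; then $I-\Pi$ has rank $l$. By (\ref{score}), the two scores are the centered quadratic forms in the standard normal vector $K^{-1/2}G$ with matrices $\Xi/2$ and $\Pi\Xi\Pi/2$. Both sides of the asserted equality are therefore equal to
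\[
\tfrac12|\Xi-\Pi\Xi\Pi|^2=\tfrac12|(I-\Pi)\Xi|^2+\tfrac12|\Pi\Xi(I-\Pi)|^2\le lc^2 .\qedhere
\]
\end{proof}

\noindent{\bf Proof of Theorem~\ref{thm-partial}.}
Here $F'^0=(\zeta_2,\dots,\zeta_L)$, so $\cJ'=\cI_L$. The map $F\mapsto F'$ has a kernel of dimension $m$. By Lemma~\ref{lem-gauss}, $\mathfrak d_L(R)$ is bounded in $L$ for each $R$. Write $\Delta_n^L$, $V_n^L$ and $T_n^L$ to show the block length. Letting first $L\to\infty$ and then $R\to\infty$ in Proposition~\ref{prop-block}, we get
\begin{equation}\label{double}
\lim_{L\to\infty}\limsup_{n\to\infty}\sup_{|h|\le M}\Delta_n^L(h,M)=0\qquad\text{for every }M .
\end{equation}

Next put $a_L=h^\top\cI_L(z)h$. The sequence $(\zeta_k)_{k\ge2}$ is stationary and $1$-dependent. Deleting $\zeta_{L+1}$ from $(\zeta_2,\dots,\zeta_{L+L'})$ thus leaves two independent vectors with informations $\cI_L$ and $\cI_{L'}$. By Lemma~\ref{lem-gauss},
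\[
0\le a_{L+L'}-a_L-a_{L'}\le mc^2 .
\]
So $a_L$ is superadditive and $a_L+mc^2$ is subadditive. By Fekete's lemma, $a_L/L$ converges and lies within $mc^2/L$ of its limit. Since $c$ is locally bounded in $z$, the limit $\cI$ exists locally uniformly. In particular, $\Gamma_L\to\Gamma'$ almost surely.

Finally, let $d_n(L)$ be the sum of
\[
\sum_{M=1}^\infty2^{-M}\Big(1\wedge\sup_{|h|\le M}\Delta_n^L(h,M)\Big)
\]
and the Prokhorov distance between the laws of $(V_n^L,T_n^L)$ and $(\Gamma'^{1/2}\cN,\Gamma')$. By (\ref{double}) and Proposition~\ref{prop-block}, $\limsup_nd_n(L)\to0$ as $L\to\infty$. If $L_n$ minimizes $d_n(L)$ over $2\le L\le n$, then $d_n(L_n)\to0$. Theorem~\ref{thm-ode}, applied to $V_n^{L_n}$ and $T_n^{L_n}$, gives (L) with $\Gamma'$.
\qed

\end{document}
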